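\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{A criterion for two-sided pointwise estimates\\
of solutions of the fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a non-negative solution of
$u_t-\Delta^{\alpha/2}u+b\cdot\nabla(u^{1+q})=0$ in $\RR^d$ is comparable,
globally in space and time, with the solution $w=P_tu_0$ of the linear
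equation. We allow every $\alpha\in(0,2)$ and every $u_0\ge0$ for which $w$ is
finite. If $q(d-1)<\alpha$, then $u\approx w$ if and only if
$w(t,x+hb)^q\le K\,(w(t,x)^q+|h|/t)$ for some constant $K$. This range of $q$
is optimal: outside it, the answer may change when $u_0$ is multiplied by a
constant. For all $q>0$ the condition remains necessary, and it is sufficient
together with a growth condition in time. As applications, we obtain the
estimate for all bounded data when $\alpha=1$, and we find the optimal H\"older
exponent of compactly supported data when $\alpha<1$.
\end{abstract}

\noindent\emph{Keywords:} fractal Burgers equation, fractional Laplacian,
two-sided estimates, Oleinik inequality.\quad
\emph{MSC:} 35B45, 35K55, 35L65, 35R11.

\section{Introduction}

Let $d\in\NN$, $\alpha\in(0,2)$, $q>0$ and $b\in\RR^d\setminus\{0\}$. We
consider non-negative solutions of the problem
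\begin{equation}\label{eq:problem}
\begin{cases}
u_t-\Delta^{\alpha/2}u+b\cdot\nabla\left(u^{1+q}\right)=0,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Here $\Delta^{\alpha/2}$ is the Fourier multiplier with symbol $-|\xi|^\alpha$.
Its heat kernel is $p(t,x)$, and $P_tg=p(t,\cdot)*g$. We call $u_0$
\emph{admissible} if
\[
u_0\ge0,\qquad 0<\int_{\RR^d}\frac{u_0(x)}{(1+|x|)^{d+\alpha}}\,dx<\infty .
\]
For non-negative data this says exactly that
\[
w(t,x)=P_tu_0(x)
\]
is positive and finite. For $u_0\in L^1\cap L^\infty$, the solution of
\eqref{eq:problem} is the entropy solution, which for $\alpha>1$ is the usual
mild solution. For other admissible data it is the increasing limit of such
solutions, see Section~\ref{sec:sol}. We ask for which $u_0$ there is a constant
$C$ such that
\begin{equation}\label{eq:main}
C^{-1}P_tu_0(x)\le u(t,x)\le C\,P_tu_0(x),\qquad t>0,\ \text{a.e. }x\in\RR^d .
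\end{equation}

The earlier results concern $\alpha\in(1,2)$. Biler, Karch and Woyczy\'nski
\cite{BKW1,BKW2} identified $q_0=(\alpha-1)/d$ as the critical exponent for
integrable data. For $q=q_0$ and $u_0=M\delta_0$, Brandolese and Karch \cite{BK}
proved the upper bound in \eqref{eq:main} for small $M$, and Jakubowski and
Serafin \cite{JS1} proved both bounds for all $M$. Our starting point is
\cite[Theorem~1.1]{JS2}, which gives \eqref{eq:main} if $q=q_0$ and
$u_0\in L^1$, or if $q>q_0$ and $u_0\in L^1\cap L^\infty$. The same authors
later treated $u_0=M|x|^{-\beta}$ with $1<\beta<d$ and $q=(\alpha-1)/\beta$ in
\cite{JS3}. For a wider class of data they also obtained there an upper bound
which does not depend on the variable parallel to $b$. In all these cases
\begin{equation}\label{eq:morrey}
\sup_{t>0}\ t^{1-1/\alpha}\|P_tu_0\|_\infty^q<\infty .
\end{equation}
In other words, the convection length $t\,w^q$ is at most a multiple of the
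diffusion length $t^{1/\alpha}$.

It turns out that the convection length may be arbitrarily large. What matters
is that it be comparable with a function which is Lipschitz in the direction
$b$. This is expressed by the condition
\begin{equation}\label{O}\tag{O}
w(t,x+hb)^q\le K\Big(w(t,x)^q+\frac{|h|}{t}\Big),
\qquad t>0,\ x\in\RR^d,\ h\in\RR .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$, $q>0$ and $q(d-1)<\alpha$, and let $u_0$ be admissible.
Then \eqref{eq:main} holds for some $C$ if and only if \eqref{O} holds for some
$K$. Each of the constants $C$, $K$ can be bounded in terms of the other one and
$d,\alpha,q,b$.
\end{theorem}

The theorem covers all $q>0$ on the line, and $q=q_0$ in every dimension. To
treat arbitrary $q$ we use a second condition: for some $\delta>0$,
\begin{equation}\label{G}\tag{G}
s\,w(s,x)^q\le K\Big(\frac st\Big)^{\delta}
\Big(t^{1/\alpha}+t\,w(t,x)^q\Big),\qquad 0<s\le t,\ x\in\RR^d .
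\end{equation}

\begin{theorem}\label{thm:general}
Let $\alpha\in(0,2)$ and $q>0$, and let $u_0$ be admissible.
\begin{itemize}
\item[(i)] The estimate \eqref{eq:main} implies \eqref{O} with
$K=K(d,\alpha,q,b,C)$.
\item[(ii)] The conditions \eqref{O} and \eqref{G} imply \eqref{eq:main} with
$C=C(d,\alpha,q,b,K,\delta)$.
\end{itemize}
\end{theorem}

One would like to drop the restriction on $q$ in Theorem~\ref{thm:main}. The
next result shows that this is impossible, even if \eqref{O} is replaced by any
other condition that is unaffected by multiplying $u_0$ by a constant.

\begin{theorem}\label{thm:sharp}
Let $\alpha\in(0,2)$ and $q(d-1)\ge\alpha$. There is an admissible
$u_0\in L^1\cap C^\infty$ such that \eqref{eq:main} holds for the datum $Au_0$
if $A>0$ is small enough, and fails for every $C$ if $A$ is large enough.
\end{theorem}

For $q(d-1)\ge\alpha$ we therefore give a necessary condition and a sufficient
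one, and we do not claim a characterization.

Both \eqref{O} and \eqref{G} follow from \eqref{eq:morrey}. Hence
Theorem~\ref{thm:general} contains the two-sided estimates of \cite{JS2,JS3},
and for $\alpha=1$ it applies to all bounded data. It also applies to integrable
data which are too singular for \eqref{eq:morrey}. For $\alpha<1$, where shocks
may form, it gives \eqref{eq:main} for all compactly supported data that are
H\"older continuous of order $\min\{(1-\alpha)/q,\,1/(1+q)\}$, and it shows that
no smaller order is enough.

The proofs in \cite{JS1,JS2,JS3} iterate the Duhamel formula and use the
integrability of $\|\nabla p(t,\cdot)\|_1=ct^{-1/\alpha}$ at zero. This is not
available for $\alpha\le1$, and it loses too much when $t\,w^q\gg t^{1/\alpha}$.
We use a localized Duhamel formula only to estimate means of $u$ over segments
parallel to $b$. Pointwise bounds then come from an inequality of Oleinik type.
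The idea of passing from line integrals to pointwise values in this way is due
to Escobedo, V\'azquez and Zuazua \cite{EVZ}. It was used for fractional
diffusion in \cite{IS,EIQ}. From \cite{JS2} we take the idea of proving the
lower bound for a small multiple of $u_0$.

Section~2 contains the notation, the notion of solution and the Duhamel formula.
In Section~3 we prove three general properties of solutions and draw
consequences from \eqref{O}. Theorems~\ref{thm:main}--\ref{thm:sharp} are proved
in Section~4. Section~5 deals with explicit classes of data.

\section{Preliminaries}

\subsection{Notation}
We put $L=\Delta^{\alpha/2}$, $e=(1,0,\dots,0)$ and $x=(x_1,x')$. After a
rotation and a multiplication of $u$ by $((1+q)|b|)^{1/q}$, the equation becomes
\begin{equation}\label{eq:norm}
u_t+\partial_1f(u)=Lu,\qquad f(u)=\frac{u^{1+q}}{1+q},
\end{equation}
and $b$ may be replaced by $e$ in \eqref{O}. This only changes $K$, so we work
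with \eqref{eq:norm} from now on. In \eqref{G} we may and do assume
$\delta\le1/2$. We also assume $K\ge1$.

We write $F\ls G$ if $F\le cG$, and $F\approx G$ if $F\ls G\ls F$. Unless stated
otherwise, the constants depend only on $d,\alpha,q$, and on $K,\delta$ when
\eqref{O} or \eqref{G} is assumed. Pointwise statements about solutions hold for
every $t$ and almost every $x$. We set
\[
\mu=\min\{q,1\},\qquad \sigma=\frac{q(d-1)}{\alpha},\qquad
\av{g}{h}(x)=\int_0^1g(x+\theta he)\,d\theta\quad(h\in\RR).
\]
We fix a radial $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$
on $B(0,1)$.

\subsection{Properties of $p(t,x)$}
For all $\alpha\in(0,2)$ and $j=1,2$ we have (see \cite[Section~2.2]{JS3})
\begin{equation}\label{eq:p}
p(t,x)\approx\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad
|\nabla^jp(t,x)|\ls\frac{p(t,x)}{(t^{1/\alpha}+|x|)^j}.
\end{equation}
By scaling, also $|\partial_tp|\ls p/t$. For $g\ge0$ it follows that
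\begin{align}
P_tg(y)&\ls\big(1+t^{-1/\alpha}|x-y|\big)^{d+\alpha}P_tg(x),\label{eq:H1}\\
(s/t)\,P_tg&\ls P_sg\ls(t/s)^{d/\alpha}P_tg,\qquad 0<s\le t.\label{eq:H2}
\end{align}
Moreover, if $1/4\le c\le2$ and $\bar g(x)$ is the mean of $g$ over
$B(x,ct^{1/\alpha})$, then
\begin{equation}\label{eq:H3}
\bar g\ls P_tg\approx P_t\bar g .
\end{equation}
Recall that
$L\varphi(x)=\mathrm{p.v.}\int(\varphi(x+z)-\varphi(x))\nu(z)\,dz$, where
\begin{equation}\label{eq:nu}
\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}\gs p(t,z)/t,\qquad t>0.
\end{equation}
Splitting this integral at $|z|=1$ and using $p(1)*p(1)\approx p(1)$, we see
that
\begin{equation}\label{eq:Lphi}
|\varphi|+|\nabla^2\varphi|\ls p(1,\cdot)\quad\Longrightarrow\quad
|L\varphi|\ls p(1,\cdot).
\end{equation}

\subsection{Solutions}\label{sec:sol}
Let $\XX=\{g\in L^1\cap L^\infty:g\ge0\}$. For $g\in\XX$, equation
\eqref{eq:norm} has a unique entropy solution $S_tg$ with datum $g$. We use the
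following standard facts, for which we refer to \cite{A,CJ,DGV} and, concerning
the vanishing viscosity limit, to \cite[Sections~3 and~4]{AIK}.

\begin{itemize}
\item[(S1)] $S_t$ is an order preserving semigroup of $L^1$-contractions of
$\XX$, and $\|S_tg\|_\infty\le\|g\|_\infty$. The function $t\mapsto S_tg$ is
continuous in $L^1$ and solves \eqref{eq:norm} in distributions.
\item[(S2)] Let $(\omega_j)$ be a standard sequence of mollifiers, and let $u_j$
solve \eqref{eq:norm} with $L_j=L+j^{-1}\Delta$ in place of $L$ and with datum
$g*\omega_j+1/j$. On each strip $[0,T]\times\RR^d$ the function $u_j$ is smooth
with bounded derivatives, $1/j\le u_j\le\|g\|_\infty+1/j$, and $u_j\to1/j$
uniformly as $|x|\to\infty$. As $j\to\infty$, $u_j\to S_tg$ in
$C([0,T];L^1_{\rm loc})$.
\item[(S3)] Let $v\ge0$ be smooth, with $v$ and its derivatives bounded in
$L^1\cap L^\infty$ on bounded time intervals. If $v_t+\partial_1f(v)\ge Lv$,
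then $v(t)\ge S_tv(0)$. The same holds with both inequalities reversed.
\end{itemize}
Property (S3) follows from Kato's inequality for the difference of $u_j$ and
$v+1/j$. Indeed, $v+1/j$ satisfies the viscous inequality up to an error tending
to zero in $L^1$.

For an admissible $u_0$, the solution is the increasing limit
\[
u(t)=\lim_{n\to\infty}S_t\big(\min\{u_0,n\}\mathbf 1_{B(0,n)}\big).
\]
By (S1), any other sequence in $\XX$ increasing to $u_0$ gives the same limit.
For the data of \cite{JS2,JS3}, this is the solution considered there. In the
same way, (S1) gives
\begin{equation}\label{eq:restart}
g\in\XX,\quad g\le u(s)\quad\Longrightarrow\quad
S_{t-s}g\le u(t)\ \text{ for } t\ge s .
\end{equation}

\subsection{Duhamel formula}
The velocity $u^q$ will be controlled only near a given point, so we cut off the
kernel. For a given $T>0$ we put
\[
\tilde p(\tau,x)=p(\tau,x)\,\zeta(T^{-1/\alpha}x),\qquad
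\tilde P_\tau g=\tilde p(\tau,\cdot)*g,\qquad \tilde P_0g=g .
\]
By \eqref{eq:p}, for $g\ge0$ and $0<\tau\le T$,
\begin{equation}\label{eq:cut}
0\le P_\tau g-\tilde P_\tau g\ls(\tau/T)\,P_Tg .
\end{equation}

\begin{lemma}\label{lem:duh}
Let $g\in\XX$, $u(t)=S_tg$ and $0<s\le\theta\le T$. Then
\begin{equation}\label{eq:duh}
\tilde P_{\theta-s}u(s)=\tilde P_\theta g-\partial_1\Phi+E,
\end{equation}
where
\[
\Phi=\int_0^s\tilde P_{\theta-\tau}f(u(\tau))\,d\tau,\qquad
|E|\ls\frac1T\int_0^sP_Tu(\tau)\,d\tau .
\]
The identity holds everywhere if $s<\theta$, and almost everywhere if
$s=\theta$. The function $\Phi$ is non-negative, bounded, continuous and
Lipschitz in $x_1$.
\end{lemma}

\begin{proof}
For $s<\theta$ we test the equation with $\tilde p(\theta-\tau,x-y)$. This gives
\eqref{eq:duh} with
\[
E=\int_0^s(L\tilde p-\partial_t\tilde p)(\theta-\tau,\cdot)*u(\tau)\,d\tau .
\]
We claim that $|L\tilde p-\partial_t\tilde p|\ls p(T,\cdot)/T$ for times in
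$(0,T]$. By scaling we may take $T=1$. The function $\varphi=(1-\zeta)p$
satisfies $|\varphi|+|\nabla^2\varphi|+|\partial_t\varphi|\ls p(1,\cdot)$, and
$L\tilde p-\partial_t\tilde p=\partial_t\varphi-L\varphi$. So the claim follows
from \eqref{eq:Lphi}. Letting $s\uparrow\theta$, we get \eqref{eq:duh} for
$s=\theta$ in distributions. The functions $\Phi$ converge uniformly, and
\eqref{eq:duh} shows that $\partial_1\Phi$ is bounded.
\end{proof}

\section{Properties of $u$ and $w$}

The first three lemmas require neither \eqref{O} nor \eqref{G}. For $q\le1$, the
first one is the Oleinik inequality $\partial_1u^q\le1/t$, cf.\
\cite{EVZ,IS,EIQ}. We prove it for all $q$ by doubling the variable $x_1$.

\begin{lemma}\label{lem:ol}
Every solution satisfies
\begin{equation}\label{eq:ol}
u(t,x+he)^\mu\le u(t,x)^\mu+(h/t)^{\mu/q},\qquad t,h>0 .
\end{equation}
Consequently, there is $c_0=c_0(q)\in(0,1)$ such that, for almost every $x$,
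\begin{align}
\av{u(t)}{h}(x)&\ls u(t,x)+(h/t)^{1/q}&&\text{for all }h>0,\label{eq:ol1}\\
u(t,x)&\ls\av{u(t)}{-h}(x)&&\text{if }h=c_0t\,u(t,x)^q<\infty .\label{eq:ol2}
\end{align}
\end{lemma}

\begin{proof}
It is enough to prove \eqref{eq:ol} for the functions $u=u_j$ from (S2). Let
$\Psi(a,\xi)=(a^\mu+\xi^{\mu/q})^{1/\mu}$ for $a,\xi>0$. This function is
concave in $a$, and it satisfies $\Psi_\xi>0$ and $\Psi^q\ge a^q+\xi$. Consider
\[
a=u(t,x),\qquad a_*=u(t,x+he),\qquad z=a_*-\Psi(a,h/t)
\]
as functions of $t\in(0,T]$, $x\in\RR^d$ and $h>0$.

Suppose that $\sup z>0$. We have $z\le a_*-a\le h\|\partial_1u\|_\infty$.
Further, $z>0$ forces $h\le t\|u\|_\infty^q$, and $a_*-a\to0$ as $|x|\to\infty$.
Hence the supremum is attained. At the maximum point $\mathcal Dz\ge0$, where
\[
\mathcal D=\partial_t+a^q\partial_1+(a_*^q-a^q)\partial_h-L_j
\]
and $L_j$ acts in $x$. On the other hand, $\mathcal Da=\mathcal Da_*=0$, and
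concavity gives $L_j\Psi\le\Psi_aL_ja$. Therefore
\[
\mathcal Dz\le-t^{-1}\Psi_\xi\,\big(a_*^q-a^q-h/t\big),
\]
which is negative wherever $z>0$. This contradiction proves \eqref{eq:ol}.

Integrating \eqref{eq:ol} in $h$ gives \eqref{eq:ol1}, and also
$u\ls\av{u}{-h}+(h/t)^{1/q}$. The latter yields \eqref{eq:ol2} if $c_0$ is
small.
\end{proof}

The next lemma propagates lower bounds for means over segments. The segments may
be much shorter than the distance covered by convection.

\begin{lemma}\label{lem:means}
Let $g\in\XX$, $h,t>0$ and $D>t\|g\|_\infty^q$. Let $\phi\in L^\infty$ satisfy
$\av{g}{h}(\cdot-ke)\ge\phi$ for every $k\in[0,D]$. Then
$\av{S_tg}{h}\ge P_t\phi$.
\end{lemma}

\begin{proof}
With $u_j$ as in (S2), the function $V=\av{u_j}{h}$ solves
$V_\tau+a\,\partial_1V=L_jV$, where
\[
a(\tau,x)=\int_0^1\big(\theta u_j(\tau,x+he)+(1-\theta)u_j(\tau,x)\big)^q
d\theta .
\]
The coefficient $a$ is Lipschitz, and $0\le a\le D/t$ for large $j$. Let $Z$ be
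the L\'evy process generated by $L_j$, and let $X$ solve
$X_s=x+Z_s-e\int_0^sa(t-\tau,X_\tau)\,d\tau$. Then $X_t=x+Z_t-ke$ with a random
$k\in[0,D]$. By It\^o's formula,
\[
V(t,x)=\mathbb E\,V(0,X_t)\ge\mathbb E\,(\phi*\omega_j)(x+Z_t).
\]
We conclude by letting $j\to\infty$.
\end{proof}

Jumps turn a lower bound in the mean into a pointwise one. The barrier argument
below is of the kind used by Silvestre \cite{S}.

\begin{lemma}\label{lem:barrier}
Let $t,\lambda>0$, $r=t^{1/\alpha}$, $H\ge\max\{r,t\lambda^q\}$ and
\[
Q=\{y:|y_1-x_1|\le H,\ |y'-x'|\le r\}.
\]
If a solution satisfies $P_tu(s)\ge\lambda$ on $Q$ for all $s\in[t/2,t]$, then
$u(t)\gs\lambda$ on $B(x,r/2)$.
\end{lemma}

\begin{proof}
The function $(s,y)\mapsto P_tu(s)(y)$ is an increasing limit of continuous
functions $P_tS_sg(y)$, where $g\in\XX$ and $g\le u_0$. By compactness, one of
them exceeds $\lambda/2$ on $[t/2,t]\times Q$. The same is then true of
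$P_tu_j(s)$ for the corresponding functions $u_j$ with large $j$. It suffices to
estimate these $u_j$. For $\kappa\in(0,1/4)$ let
\[
\psi(s,y)=\kappa\lambda\Big(\frac{2s}{t}-1\Big)\,
\zeta\Big(\frac{2(y_1-x_1)}{H},\frac{2(y'-x')}{r}\Big),\qquad t/2\le s\le t .
\]
For large $j$ we have
$|\psi_s|+\psi^q|\partial_1\psi|+|L_j\psi|\ls\kappa\lambda/t$. Also $u_j>\psi$
for $s=t/2$ and outside $Q$. Suppose that $\psi$ touches $u_j$ for the first
time at $(s,y)$. At this point \eqref{eq:nu} gives
\[
0\ge\partial_s(u_j-\psi)\ge L_j(u_j-\psi)-\frac{c\kappa\lambda}{t}
\ge\frac{c'}{t}P_t(u_j-\psi)-\frac{c\kappa\lambda}{t}
\ge\Big(\frac{c'}4-c\kappa\Big)\frac\lambda t .
\]
This is impossible for small $\kappa$. Hence $u_j(t)\ge\kappa\lambda$ on
$B(x,r/2)$.
\end{proof}

We now turn to $w$, and we introduce the lengths
\[
\ell(t,x)=t\,w(t,x)^q,\qquad \rho(t,x)=t^{1/\alpha}+\ell(t,x).
\]
Condition \eqref{O} reads $\ell(t,x+he)\le K(\ell(t,x)+|h|)$. By \eqref{eq:H2},
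$\rho(2t,x)\approx\rho(t,x)$. Condition \eqref{G} gives
\begin{equation}\label{eq:rhoG}
\rho(s,x)\ls(s/t)^\delta\rho(t,x),\qquad 0<s\le t .
\end{equation}

\begin{lemma}\label{lem:rho}
Assume \eqref{O}. Let $N=\max\{d+\alpha,1/q\}$ and $c_1=1/(4K)$. Then
\begin{align}
\rho(t,x+he+z)&\ls\rho(t,x)+|h|,&&h\in\RR,\ |z|\le3t^{1/\alpha},
\label{eq:r1}\\
w(t,x+he)&\ls\big(1+|h|/\rho(t,x)\big)^Nw(t,x),&&h\in\RR,\label{eq:r2}\\
w(t,x+he+z)&\approx w(t,x),&&|h|\le c_1\rho(t,x),\ |z|\le3t^{1/\alpha}.
\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:H1} we may take $z=0$. Then \eqref{eq:r1} is immediate from
\eqref{O}. If $\ell(t,x)\le t^{1/\alpha}$, the other two estimates follow from
\eqref{eq:H1}. Otherwise $\rho(t,x)\le2\ell(t,x)$, and \eqref{O} gives
\eqref{eq:r2}. In that case, for $|h|\le c_1\rho(t,x)$ we also have
$\ell(t,x)\le K\ell(t,x+he)+\ell(t,x)/2$, which gives \eqref{eq:r3}.
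\end{proof}

\begin{prop}\label{prop:G}
Assume \eqref{O}. Then, for $0<s\le t$,
\begin{equation}\label{eq:growth}
\ell(t,x)\gs(t/s)^{1-\sigma}\,\ell(s,x)\,
\min\{1,\,t^{-1/\alpha}\ell(s,x)\}^q .
\end{equation}
If $\sigma<1$, then \eqref{G} holds with $\delta=(1-\sigma)/(1+q)$ and a
constant depending only on $d,\alpha,q,K$.
\end{prop}

\begin{proof}
On the set
\[
\big\{y:|y_1-x_1|\le c_1\min\{\ell(s,x),t^{1/\alpha}\},\
|y'-x'|\le s^{1/\alpha}\big\}
\]
we have $p(t,x-y)\gs t^{-d/\alpha}$ and, by \eqref{eq:r3},
$w(s,y)\approx w(s,x)$. Hence
\[
w(t,x)\approx P_tw(s)(x)\gs
w(s,x)\,(s/t)^{(d-1)/\alpha}\min\{1,\,t^{-1/\alpha}\ell(s,x)\},
\]
which is \eqref{eq:growth}. Depending on the value of the minimum, we get either
$\ell(s,x)\ls(s/t)^{1-\sigma}\rho(t,x)$ or
$\ell(s,x)^{1+q}\ls(s/t)^{1-\sigma}\rho(t,x)^{1+q}$. For $\sigma<1$, each of
these gives \eqref{G}.
\end{proof}

\section{Main results}

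We first prove that \eqref{O} is necessary. Then we establish the upper and the
lower bound, and finally we construct the example of Theorem~\ref{thm:sharp}.

\begin{prop}\label{prop:nec}
The estimate \eqref{eq:main} implies \eqref{O}.
\end{prop}

\begin{proof}
In this proof the constants depend also on $C$. By dominated convergence, $u$
solves \eqref{eq:norm} in distributions on $(0,\infty)\times\RR^d$. Fix a
non-negative $\varphi\in C_c^\infty((1/2,1)\times B(0,1))$ with integral one.
For a given $t>0$ let
\[
F(x)=\iint\varphi(\tau,z)\,f\big(u(t\tau,x+t^{1/\alpha}z)\big)\,dz\,d\tau .
\]
The function $F$ is smooth. By \eqref{eq:main}, \eqref{eq:H1} and \eqref{eq:H2},
$F(x)\approx w(t,x)^{1+q}$. The equation gives
\[
\partial_1F(x)=\frac1t\iint(\partial_\tau\varphi+L\varphi)(\tau,z)\,
u(t\tau,x+t^{1/\alpha}z)\,dz\,d\tau .
\]
By \eqref{eq:Lphi},
$|\partial_1F(x)|\ls t^{-1}\int_{1/2}^1w(t+t\tau,x)\,d\tau\ls w(t,x)/t$.
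Therefore $|\partial_1F^{q/(1+q)}|\ls1/t$. Since $F^{q/(1+q)}\approx w(t)^q$,
condition \eqref{O} follows.
\end{proof}

For the upper bound we start with the velocity. In the next lemma, the
assumption $\inf u_0>0$ only ensures that certain suprema are finite. The
constants depend neither on $\inf u_0$ nor on $g$.

\begin{lemma}\label{lem:velocity}
Assume \eqref{O}, \eqref{G} and $\inf u_0>0$. Let $v(t)=S_tg$, where $g\in\XX$
and $g\le u_0$. Then
\begin{equation}\label{eq:velocity}
P_tv(t)\ls w(t),\qquad t\,v(t,x)^{1+q}\ls\rho(t,x)\,w(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Consider the statement
\begin{equation}\label{BA}\tag{$B_A$}
t\,v(t,x)^q\le\rho(At,x)\qquad\text{for all $t>0$ and a.e. }x .
\end{equation}
It is true if $A\ge(\|g\|_\infty/\inf u_0)^q$. We will show that $(B_A)$ implies
$(B_{A/2})$ for $A\ge A_0$, where $A_0\ge2$ depends only on
$d,\alpha,q,K,\delta$. So assume $(B_A)$ with $A\ge2$, and put
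\[
\Gamma=\sup_{t,x}\frac{P_{At}v(t)(x)}{w(At,x)}<\infty .
\]
In Steps 1--3 the constants do not depend on $A$.

\emph{Step 1. Weighted means along a line.}
Fix $t$ and $x$. Let $T=At$, $H=\rho(T,x)$ and
\[
\MM\phi=\int_\RR\chi(h)\,\phi(x+he)\,dh,\qquad
\chi(h)=H^{-1}(1+|h|/H)^{-N-2}.
\]
By \eqref{eq:r2}, $\MM w(T)\ls w(T,x)$. We claim that
\begin{equation}\label{eq:line}
\MM\tilde P_{\theta-t}v(t)\ls\MM w(\theta)+\frac\Gamma A\,w(T,x),
\qquad\theta\in\{t,T\},
\end{equation}
where for $\theta=t$ a null set of $x$ is excluded.

Let $m(s)=\MM\tilde P_{\theta-s}v(s)$ for $s\le t$, and apply $\MM$ to
\eqref{eq:duh}. We have $\tilde P_\theta g\le w(\theta)$. For $\tau\le t$,
\[
P_Tv(\tau)=P_{T-A\tau}P_{A\tau}v(\tau)\le\Gamma w(T),
\]
so $|E|\ls\Gamma w(T)/A$. Next, for $|z|\le2T^{1/\alpha}$, the bounds $(B_A)$,
\eqref{eq:rhoG} and \eqref{eq:r1} give
\[
v(\tau,x+he+z)^q\ls\tau^{-1}(\tau/t)^\delta(H+|h|).
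\]
Since $\tilde p$ vanishes for $|z|>2T^{1/\alpha}$, it follows that
\[
\Phi(x+he)\ls(H+|h|)\int_0^s(\tau/t)^\delta\,
\tilde P_{\theta-\tau}v(\tau)(x+he)\,\frac{d\tau}\tau .
\]
We integrate by parts in $\MM\partial_1\Phi$ and use
$(H+|h|)|\chi'|=(N+2)\chi$. The result is
\[
m(s)\ls\MM w(\theta)+\frac\Gamma A\,w(T,x)
+\int_0^s(\tau/t)^\delta m(\tau)\,\frac{d\tau}\tau,\qquad s\le t .
\]
The function $m$ is bounded and
$\int_0^t(\tau/t)^\delta\tau^{-1}d\tau=1/\delta$. So \eqref{eq:line} follows
from Gronwall's lemma.

\emph{Step 2. A bound for $\Gamma$.}
Let $R=T^{1/\alpha}$, and let $\bar v(x)$ be the mean of $v(t)$ over $B(x,R/2)$.
Suppose first that $H\le2R$. For $|h|\le R/2$ we have $\chi(h)\gs1/R$ and
$\tilde P_{T-t}v(t)(x+he)\gs\bar v(x)$. So \eqref{eq:line} with $\theta=T$ gives
$\bar v(x)\ls(1+\Gamma/A)\,w(T,x)$.

If $H>2R$, then $H\le2T\,w(T,x)^q$. In this case $(B_A)$ and \eqref{eq:r1} give
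$\bar v(x)\ls(H/t)^{1/q}\ls A^{1/q}w(T,x)$.

One of the two cases occurs at every $x$. By \eqref{eq:H3} and \eqref{eq:H2},
\[
P_Tv(t)\approx P_T\bar v\ls(A^{1/q}+\Gamma/A)\,w(T).
\]
Thus $\Gamma\ls A^{1/q}+\Gamma/A$. If $A_0$ is large and $A\ge A_0$, we obtain
$\Gamma\ls A^{1/q}$.

\emph{Step 3. Improvement of $(B_A)$.}
We have $c_0t\,v(t,x)^q\le H$. Hence \eqref{eq:ol2} and \eqref{eq:line} with
$\theta=t$ yield
\begin{equation}\label{eq:point}
t\,v(t,x)^{1+q}\ls\int_{-H}^0v(t,x+he)\,dh
\ls H\big(\MM w(t)+A^{1/q-1}w(T,x)\big).
\end{equation}
By \eqref{eq:rhoG} and \eqref{eq:r1}, $t\,w(t,x+he)^q\ls A^{-\delta}(H+|h|)$, so
$\MM w(t)\ls A^{-\delta/q}(H/t)^{1/q}$. Also $A^{1/q}w(T,x)\le(H/t)^{1/q}$.
Therefore
\[
\big(t\,v(t,x)^q/H\big)^{1+1/q}\ls A^{-\delta/q}+A^{-1}.
\]
Since $H\approx\rho(At/2,x)$, this gives $(B_{A/2})$ if $A_0$ is large enough.

Starting from $A=2^nA_0$ with a large $n$, we arrive at $(B_{A_0})$. For $A=A_0$
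we have $P_T\approx P_t$ on non-negative functions, and $H\approx\rho(t,x)$. So
Step~2 and \eqref{eq:point} give \eqref{eq:velocity}.
\end{proof}

The lemma gives $v\ls w$ wherever $\ell\gs t^{1/\alpha}$. In the remaining
region we use the smoothness of the kernel.

\begin{prop}\label{prop:upper}
Under \eqref{O} and \eqref{G} we have $u\ls w$.
\end{prop}

\begin{proof}
For every $\veps>0$, the datum $u_0+\veps$ satisfies \eqref{O} and \eqref{G}
with $2^q(K+1)$ in place of $K$. So it suffices to show, in the setting of
Lemma~\ref{lem:velocity}, that the finite number
$\Lambda=\sup_t\|v(t)/w(t)\|_\infty$ satisfies $\Lambda\ls1$. We may then let
$\veps\to0$ and $g\uparrow u_0$.

Choose $t$, and then $x$ outside the exceptional null sets, such that
$\lambda=v(t,x)\ge\Lambda w(t,x)/2$. Let $r=t^{1/\alpha}$ and
$h=c_0t\lambda^q$. By \eqref{eq:velocity}, $t\lambda^q\ls\rho(t,x)/\Lambda$. We
may assume that $\Lambda$ is so large that
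$\ell(t,x)\le t\lambda^q\le\rho(t,x)/2$. Then
\[
\rho(t,x)\le2r,\qquad h\le r,\qquad h/r\ls1/\Lambda .
\]
We use Lemma~\ref{lem:duh} with $s=\theta=T=t$. By \eqref{eq:velocity},
$P_tv(\tau)=P_{t-\tau}P_\tau v(\tau)\ls w(t)$ for $\tau\le t$, so $|E|\ls w(t)$.
Now \eqref{eq:ol2} and \eqref{eq:H1} give
\begin{equation}\label{eq:lam}
\lambda\ls w(t,x)+\frac1h\int_0^t\!\!\int_{B(x,3r)}
\big|\tilde p(t-\tau,x-y)-\tilde p(t-\tau,x-he-y)\big|\,
f(v(\tau,y))\,dy\,d\tau .
\end{equation}

For $\tau<t/2$, the difference of the kernels is $\ls(h/r)\,p(t-\tau,x-y)$.
Moreover, by \eqref{eq:velocity}, \eqref{eq:rhoG} and \eqref{eq:r1},
\[
f(v(\tau,y))\ls r\,\tau^{-1}(\tau/t)^\delta\,w(\tau,y),\qquad y\in B(x,3r).
\]
So these times contribute $\ls w(t,x)$ to \eqref{eq:lam}.

For $\tau\ge t/2$ we have $v(\tau,y)\le\Lambda w(\tau,y)\ls\lambda$ on
$B(x,3r)$. The $L^1$ norm of the difference of the kernels is
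\[
\ls\min\{1,\,h(t-\tau)^{-1/\alpha}\}\le h^{\alpha/2}(t-\tau)^{-1/2}.
\]
So these times contribute
$\ls h^{-1}t\lambda^{1+q}(h/r)^{\alpha/2}\ls\lambda\Lambda^{-\alpha/2}$.
Dividing \eqref{eq:lam} by $\lambda$, we get
$1\ls\Lambda^{-1}+\Lambda^{-\alpha/2}$. Hence $\Lambda\ls1$.
\end{proof}

We prove the lower bound first in the mean.

\begin{prop}\label{prop:lower}
Under \eqref{O} and \eqref{G} we have $P_tu(t)\gs w(t)$ for all $t>0$.
\end{prop}

\begin{proof}
We will choose $\kappa\in(0,c_1)$, $\eta\in(0,1/2)$ and $\veps\in(0,1)$, in this
order. The constants below do not depend on them. Let $v\le u$ be the solution
with datum $\veps u_0$. This datum satisfies \eqref{O} and \eqref{G} with the
same $K$ and $\delta$. So $v\ls\veps w$ by Proposition~\ref{prop:upper}.

Fix $t$ and $x$, and put
\begin{gather*}
r=t^{1/\alpha},\quad\lambda=w(t,x),\quad H=\rho(t,x),\quad s=\eta t,\quad
h=\kappa(r+\veps^qt\lambda^q),\\
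B=B(x,r),\qquad Q=\{y+ke:y\in B,\ |k|\le c_1H\}.
\end{gather*}
Note that $\kappa\veps^qH\le h\le c_1H$. By \eqref{eq:r3} and \eqref{eq:rhoG},
\begin{equation}\label{eq:near}
w(t,y)\approx\lambda,\qquad
v(\tau,y)^q\ls\veps^qH\,\tau^{-1}(\tau/t)^\delta,
\end{equation}
whenever $\tau\le t$ and $\operatorname{dist}(y,Q)\le2r$.

\emph{Step 1. The time interval $(0,s)$.}
Take $g_n\in\XX$ with $g_n\uparrow\veps u_0$, and apply Lemma~\ref{lem:duh} to
$g_n$ with $\theta=s$ and $T=t$. By \eqref{eq:near}, on $Q$ we have
\[
|E|\ls\veps\eta\lambda,\qquad
0\le\Phi\ls\veps^{1+q}H\eta^\delta\,w(s)
\le\veps h\,\kappa^{-1}\eta^\delta\,w(s).
\]
By \eqref{eq:cut}, also $w(s)-\tilde P_su_0\ls\eta\lambda$ on $Q$. We average
\eqref{eq:duh} over a segment and let $n\to\infty$. For almost every $y$ with
$[y,y+he]\subset Q$ we obtain
\begin{equation}\label{eq:early}
\veps^{-1}\av{v(s)}{h}(y)\ge\av{w(s)}{h}(y)
-c\,\kappa^{-1}\eta^\delta\,w(s,y+he)-c\,\eta\lambda .
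\end{equation}

\emph{Step 2. The time interval $(s,t)$.}
Let $g=v(s)\mathbf 1_Q$. By \eqref{eq:near}, $g\in\XX$ and
$t\|g\|_\infty^q<D$, where $D=c\,\veps^qH/\eta$ with a suitable $c\ge1$. By
\eqref{eq:H2}, $\rho(s,\cdot)\gs\eta^{1+q+1/\alpha}H$ on $Q$. We choose $\veps$,
depending on $\eta$ but not on $t$ or $x$, so small that $D\le c_1H$ and
$D\le c_1\rho(s,\cdot)$ on $Q$. Then \eqref{eq:r3} gives
\begin{equation}\label{eq:shift}
w(s,y+ke)\approx w(s,y),\qquad y\in Q,\ |k|\le D .
\end{equation}
For $y\in B$ and $0\le k\le D$, the segment $[y-ke,\,y-ke+he]$ lies in $Q$.
Hence \eqref{eq:early} and \eqref{eq:shift} show that
$\av{g}{h}(\cdot-ke)\ge\veps\phi$ for all $k\in[0,D]$, where
\[
\phi=\mathbf 1_B\Big(c'\av{w(s)}{h}
-c\,\kappa^{-1}\eta^\delta\,w(s,\cdot+he)-c\,\eta\lambda\Big)
\]
with some $c,c'>0$. By \eqref{eq:restart} and Lemma~\ref{lem:means},
$\av{v(t)}{h}\ge\veps P_{t-s}\phi$.

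We now estimate $P_{t-s}\phi$ on $B$. There we have
$P_{t-s}[w(s,\cdot+he)]=w(t,\cdot+he)\ls\lambda$. Let $\bar u_0(x)$ be the mean
of $u_0$ over $B(x,r/4)$. Since $0\le h-\kappa r\le D$, estimate
\eqref{eq:shift} gives $\av{w(s)}{h}\approx\av{w(s)}{\kappa r}$ on $B$.
Therefore, on $B$,
\[
P_{t-s}\big(\mathbf 1_B\av{w(s)}{h}\big)
\gs r^{-d}\int_B\av{w(s)}{\kappa r}
\ge r^{-d}\int_{B(x,r/2)}w(s)\gs\bar u_0(x).
\]
In the last step we used $\int_{B(0,r/4)}p(s,z)\,dz\gs1$. Altogether,
\begin{equation}\label{eq:late}
\bar u_0(x)\ls\veps^{-1}\av{v(t)}{h}(y)+\kappa^{-1}\eta^\delta\lambda
\qquad\text{for a.e. }y\in B .
\end{equation}

\emph{Step 3. Choice of the parameters.}
If $\veps^qt\lambda^q\le r$, then $h\le r$. By \eqref{eq:H3}, the mean of
$\av{v(t)}{h}$ over $B$ is then $\ls P_tv(t)(x)$. Otherwise
$h\le2\kappa\veps^qt\lambda^q$, and \eqref{eq:ol1} gives
$\av{v(t)}{h}\ls v(t)+\veps\kappa^{1/q}\lambda$. In both cases, averaging
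\eqref{eq:late} over $B$ leads to
\[
\bar u_0(x)\ls\veps^{-1}P_tv(t)(x)
+\big(\kappa^{1/q}+\kappa^{-1}\eta^\delta\big)\,w(t,x).
\]
This holds for every $x$. We apply $P_t$ and use \eqref{eq:H3} and \eqref{eq:H2}
to get
\[
w(t)\ls\veps^{-1}P_tv(t)+\big(\kappa^{1/q}+\kappa^{-1}\eta^\delta\big)\,w(t).
\]
We choose $\kappa$, and then $\eta$, so small that the last term can be
absorbed. This determines $\veps$. Since $v\le u$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Part (i) of Theorem~\ref{thm:general} is Proposition~\ref{prop:nec}, and the
upper bound in (ii) is Proposition~\ref{prop:upper}. For the lower bound fix $t$
and $x$. Let $Q$ be as in Lemma~\ref{lem:barrier}, with
$H=\max\{t^{1/\alpha},c_1\rho(t,x)\}$. For $s\in[t/2,t]$ and $y\in Q$,
Proposition~\ref{prop:lower}, \eqref{eq:H2} and \eqref{eq:r3} give
\[
P_tu(s)(y)\gs P_su(s)(y)\gs w(s,y)\gs w(t,x).
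\]
So Lemma~\ref{lem:barrier} applies with $\lambda=c\,w(t,x)$, where $c$ is small
and $c^q\le c_1$. It gives $u(t)\gs w(t,x)\approx w(t)$ on
$B(x,t^{1/\alpha}/2)$. This proves Theorem~\ref{thm:general}.
Theorem~\ref{thm:main} follows from it and Proposition~\ref{prop:G}.
\end{proof}

The datum in Theorem~\ref{thm:sharp} is a sum of thinner and thinner tubes of
fixed length, parallel to $e$. If $A$ is small, the convection only changes the
profile of each tube by a bounded factor. If $A$ is large, it pushes the mass
out of the tube in a very short time.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Now $\sigma\ge1$ and $d\ge2$. For $n\ge1$ let $M_n=2^{-n}$ and
$z_n=20\cdot2^ne$. Define $\tau_n\in(0,1)$ by
\begin{equation}\label{eq:tau}
M_n^q\int_{\tau_n}^1t^{-\sigma}\,dt=1 .
\end{equation}
This is possible because $\sigma\ge1$, and $\tau_n\to0$. Let
$\phi(s)=\exp(-1/(1-s^2))$ for $|s|<1$ and $\phi(s)=0$ otherwise. Note that
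$|\phi'|\ls\phi^{1-\mu}$. Put
\[
G_n(x)=c\,M_n\tau_n^{-(d-1)/\alpha}\phi(\tau_n^{-1/\alpha}|x'|),\qquad
g_n(x)=\phi(x_1)\,G_n(x),
\]
where $c=c(d)$ is such that $\|g_n\|_1=M_n$. Each $g_n$ is supported in
$B(0,2)$. We take $u_0=\sum_ng_n(\cdot-z_n)$, so that $w=\sum_nw_n$ with
$w_n=P_tg_n(\cdot-z_n)$. By \eqref{eq:p},
\begin{equation}\label{eq:sep}
\sum_{j\ne n}w_j\ls tM_n\ls w_n\qquad\text{on }B(z_n,4),\ \text{ for }t\le1 .
\end{equation}

\emph{Small $A$.} Let
\[
\theta_n(t)=M_n^q(t+\tau_n)^{-\sigma}\exp(-t)+(1+t)^{-qd/\alpha},\qquad
\Theta_n(t)=\int_0^t\theta_n(s)\,ds .
\]
By \eqref{eq:tau} and $qd>\alpha$, we have $\Theta_n\ls1$. We claim that,
uniformly in $J$,
\begin{equation}\label{eq:claim}
\Big(\sum_{n\le J}w_n\Big)^q\sum_{n\le J}|\partial_1w_n|
\ls\sum_{n\le J}\theta_nw_n .
\end{equation}
By \eqref{eq:p}, $|\partial_1w_n|\ls w_n$ and $w_n\ls M_n(1+t)^{-d/\alpha}$
whenever $t\ge1$ or $x\notin B(z_n,3)$. So it remains to consider $t\le1$ and
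$x\in B(z_n,3)$ for some $n\le J$. In this case
\[
w_n\le\|P_tG_n\|_\infty\ls M_n(t+\tau_n)^{-(d-1)/\alpha}\ls\theta_n^{1/q}.
\]
Since $|\partial_1g_n|\ls g_n^{1-\mu}G_n^\mu$, H\"older's inequality gives
$|\partial_1w_n|\ls w_n^{1-\mu}\theta_n^{\mu/q}$. By \eqref{eq:sep} and
$\mu\le q$, the left-hand side of \eqref{eq:claim} is
\[
\ls w_n^q\big(w_n^{1-\mu}\theta_n^{\mu/q}+w_n\big)\ls\theta_nw_n .
\]
This proves the claim.

Let $v_\pm=A\sum_{n\le J}\exp(\pm\Theta_n)\,w_n$. By \eqref{eq:claim},
\[
\pm(\partial_t-L)v_\pm\gs A\sum_{n\le J}\theta_nw_n,\qquad
|\partial_1f(v_\pm)|\ls A^{1+q}\sum_{n\le J}\theta_nw_n .
\]
So for small $A$, independently of $J$, the function $v_+$ is a supersolution
and $v_-$ is a subsolution. They have the same initial value. We apply (S3), let
$J\to\infty$ and obtain \eqref{eq:main} for the datum $Au_0$.

\emph{Large $A$.} Suppose that the upper bound in \eqref{eq:main} holds for the
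datum $Au_0$ with some $C$. We will show that $A\ls1$, with a constant
independent of $C$. By $C_*$ we denote constants which may depend on $A$ and
$C$, but not on $n$.

Let $v(t)=S_t(Ag_n)$. Since $v$ and $f(v)$ are integrable, the equation may be
tested with smooth bounded functions having bounded derivatives. By comparison,
\eqref{eq:p} and \eqref{eq:sep}, we have $v\le C_*M_n$ for $3\le|x|<4$ and
$t\le1$. We test the equation with a smooth function with values in $[0,1]$
which vanishes on $B(0,3)$ and equals $1$ outside $B(0,4)$. This gives
\begin{equation}\label{eq:out}
\int_{|x|\ge4}v(t,x)\,dx\le C_*\,tM_n,\qquad t\le1 .
\end{equation}
Test functions independent of $x_1$ show that
$\int v(t)\,dx_1=A\int P_tg_n\,dx_1$, as in \cite{EVZ,JS3}. Hence, for
$t\ge\tau_n$, the mass of $v(t)$ in $\{|x'|\le2t^{1/\alpha}\}$ is $\gs AM_n$.

Let $E_t=\{|x_1|\le4,\ |x'|\le2t^{1/\alpha}\}$. If $n$ is large and
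$\tau_n\le t\le\sqrt{\tau_n}$, then \eqref{eq:out} gives
$\int_{E_t}v(t)\gs AM_n$. By Jensen's inequality,
\[
\int_{E_t}f(v(t,x))\,dx\gs(AM_n)^{1+q}\,t^{-\sigma}.
\]
On the other hand, the test function $\arctan x_1$ gives
\[
\int_0^1\!\!\int_{\RR^d}\frac{f(v(t,x))}{1+x_1^2}\,dx\,dt\ls AM_n .
\]
Thus $A^qM_n^q\int_{\tau_n}^{\sqrt{\tau_n}}t^{-\sigma}dt\ls1$. Since
$\sigma\ge1$, the last integral is at least half of the integral in
\eqref{eq:tau}. Hence $A\ls1$.
\end{proof}

\section{Explicit classes of initial data}

In this section $u_0$ is admissible, and the constants may depend on $u_0$. We
first determine the role of condition \eqref{eq:morrey}.

\begin{cor}\label{cor:morrey}
Condition \eqref{eq:morrey} implies \eqref{eq:main}. Conversely, if $u_0\in L^1$
and $q(d-1)<\alpha-1$, then \eqref{eq:main} implies \eqref{eq:morrey}.
\end{cor}

\begin{proof}
Condition \eqref{eq:morrey} says that $\ell(t,x)\ls t^{1/\alpha}$. This gives
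\eqref{G}, and also \eqref{O} for $|h|\ge t^{1/\alpha}$. For smaller $|h|$,
condition \eqref{O} follows from \eqref{eq:H1}.

For the converse, note that $1-\sigma>1/\alpha$. Choose $\beta$ with
$\max\{1/\alpha,\,1-qd/\alpha\}<\beta<1-\sigma$. By Proposition~\ref{prop:nec}
and \eqref{eq:growth}, there is $A>1$ such that
\[
\ell(t,x)\ge(At)^{1/\alpha}\quad\Longrightarrow\quad
\ell(At,x)\ge A^\beta\ell(t,x)\ge(A^2t)^{1/\alpha}.
\]
If the first inequality held at some point $(t,x)$, iteration would give
$\ell(A^nt,x)\ge A^{n\beta}\ell(t,x)$ for all $n$. This contradicts the bound
$\ell(T,x)\ls\|u_0\|_1^q\,T^{1-qd/\alpha}$.
\end{proof}

For $\alpha=1$, condition \eqref{eq:morrey} means that $u_0$ is bounded. For
$\alpha>1$ and $q<q_0$ it is never satisfied, because
$\|P_tu_0\|_\infty\gs t^{-d/\alpha}$ for large $t$. So in that case
\eqref{eq:main} fails for every integrable datum. The next result shows that the
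converse in Corollary~\ref{cor:morrey} needs a restriction on $q$.

\begin{cor}\label{cor:slow}
Let $q\ge(\alpha-1)/d$ and $q(d-1)<\alpha$. If $u_0\in L^1$ and
$u_0(x+he)\ls u_0(x)$ for $x\in\RR^d$ and $|h|\le1$, then \eqref{eq:main} holds.
\end{cor}

\begin{proof}
For $t\ge1$ we have $\ell\ls t^{1-qd/\alpha}\le t^{1/\alpha}$, and \eqref{O}
follows as in Corollary~\ref{cor:morrey}. Let $t\le1$. The assumption on $u_0$
passes to $w$, which gives \eqref{O} for $|h|\le1$. It also gives
\[
w(t,x)\ls\int_\RR w(t,x+he)\,dh\ls t^{-(d-1)/\alpha}.
\]
Hence $\ell\ls t^{1-\sigma}\le1$, and \eqref{O} holds for $|h|\ge1$ as well. We
conclude by Theorem~\ref{thm:main}.
\end{proof}

For instance, the corollary applies to $u_0(x)=|x'|^{-a}\exp(-|x|)$ with
$0<a<d-1$. This datum violates \eqref{eq:morrey} as soon as $aq>\alpha-1$. We
end with the case $\alpha<1$.

\begin{cor}\label{cor:holder}
Let $\alpha\in(0,1)$, $q>0$ and
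\[
\gamma_*=\min\Big\{\frac{1-\alpha}{q},\ \frac1{1+q}\Big\}.
\]
If $u_0$ has compact support and is H\"older continuous of order $\gamma_*$,
then \eqref{eq:main} holds. If $0<\gamma<\gamma_*$, then \eqref{eq:main} fails
for every positive multiple of $(1-|x|^2)_+^\gamma$.
\end{cor}

\begin{proof}
For the first statement we show that
\begin{equation}\label{eq:hol}
w(s,y)\ls w(t,x)+(h/t)^{1/q},\qquad
0<s\le t,\quad h\ge t^{1/\alpha},\quad|y-x|\le h .
\end{equation}
Taking $s=t$ and using \eqref{eq:H1}, we then get \eqref{O}. Taking $y=x$ and
$h=t^{1/\alpha}$, we get \eqref{G}.

Since $u_0$ is bounded, we may assume $h<t$. Then $t<1$ and $h<1$. For
$|z-x|>2h$ we have $p(s,y-z)\ls p(t,x-z)$, and so
\[
w(s,y)\ls w(t,x)+\sup_{B(x,2h)}u_0 .
\]
Suppose that the supremum is not zero. Then $x$ lies within distance $2$ of the
support of $u_0$, so $w(t,x)\gs t$. Moreover,
\[
\sup_{B(x,2h)}u_0\ls\inf_{B(x,t^{1/\alpha})}u_0+h^{\gamma_*}
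\ls w(t,x)+h^{\gamma_*}.
\]
Finally, $h^{(1-\alpha)/q}\le(h/t)^{1/q}$ because $h^\alpha\ge t$, and
$h^{1/(1+q)}\le t+(h/t)^{1/q}$ by Young's inequality. This proves
\eqref{eq:hol}.

For the second statement it suffices to show that $u_0=(1-|x|^2)_+^\gamma$
violates \eqref{O}. Fix $\veps>0$, define $h$ by $h^{1-\gamma q}=\veps t$, and
let $t\to0$. Since $\gamma<(1-\alpha)/q$, we have $t^{1/\alpha}=o(h)$. Hence
$w(t,(1-h)e)\gs h^\gamma$. On the other hand, since also $\gamma<1/(1+q)$,
\[
w(t,e)\ls\int_{\RR^d}p(t,z)\min\{1,|z|^\gamma\}\,dz
\ls t^{\gamma/\alpha}+t\log(1/t)=o(h^\gamma).
\]
As $h/t=\veps h^{\gamma q}$, condition \eqref{O} would give $1\ls\veps$ for
every $\veps>0$, which is absurd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} N.~Alibaud, Entropy formulation for fractal conservation laws,
\emph{J. Evol. Equ.} 7 (2007), 145--175.

\bibitem{AIK} N.~Alibaud, C.~Imbert, G.~Karch, Asymptotic properties of entropy
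solutions to fractal Burgers equation, \emph{SIAM J. Math. Anal.} 42 (2010),
354--376; arXiv:0903.3394.

\bibitem{BKW1} P.~Biler, G.~Karch, W.~A.~Woyczy\'nski, Critical nonlinearity
exponent and self-similar asymptotics for L\'evy conservation laws,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 613--637.

\bibitem{BKW2} P.~Biler, G.~Karch, W.~A.~Woyczy\'nski, Asymptotics for
conservation laws involving L\'evy diffusion generators, \emph{Studia Math.} 148
(2001), 171--192.

\bibitem{BK} L.~Brandolese, G.~Karch, Far field asymptotics of solutions to
convection equation with anomalous diffusion, \emph{J. Evol. Equ.} 8 (2008),
307--326.

\bibitem{CJ} S.~Cifani, E.~R.~Jakobsen, Entropy solution theory for fractional
degenerate convection-diffusion equations, \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 28 (2011), 413--441.

\bibitem{DGV} J.~Droniou, T.~Gallou\"et, J.~Vovelle, Global solution and
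smoothing effect for a non-local regularization of a hyperbolic equation,
\emph{J. Evol. Equ.} 3 (2003), 499--521.

\bibitem{EIQ} J.~Endal, L.~I.~Ignat, F.~Quir\'os, Large-time behaviour for
anisotropic stable nonlocal diffusion problems with convection,
arXiv:2207.01874.

\bibitem{EVZ} M.~Escobedo, J.~L.~V\'azquez, E.~Zuazua, A diffusion-convection
equation in several space dimensions, \emph{Indiana Univ. Math. J.} 42 (1993),
1413--1440.

\bibitem{IS} L.~I.~Ignat, D.~Stan, Asymptotic behaviour of solutions to
fractional diffusion-convection equations, arXiv:1703.02908.

\bibitem{JS1} T.~Jakubowski, G.~Serafin, Stable estimates for source solution of
critical fractal Burgers equation, arXiv:1507.07695.

\bibitem{JS2} T.~Jakubowski, G.~Serafin, Pointwise estimates for solutions of
fractal Burgers equation, arXiv:1508.00370.

\bibitem{JS3} T.~Jakubowski, G.~Serafin, Fractional Burgers equation with
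singular initial condition, arXiv:2207.12365.

\bibitem{S} L.~Silvestre, H\"older estimates for advection fractional-diffusion
equations, arXiv:1009.5723.

\end{thebibliography}

\end{document}
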